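# A short proof of Sly's theorems on reconstruction for the Potts model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sly proved that the Kesten–Stigum bound is the exact reconstruction threshold for the three-state Potts model on regular trees of large degree, for both signs of the interaction, with non-reconstruction at the threshold. We give a short proof that can be checked by hand. It uses one Taylor expansion and the fact that a variance is nonnegative. We also give short proofs of Sly's two theorems for five or more states.

## 1. Results and previous work

Fix integers $q,d\ge2$ and $\lambda\in[-\frac1{q-1},1)$. The root $\rho$ of the $d$-ary tree receives a spin $\sigma_\rho$, uniform among $q$ states. Spins are passed independently along the edges through the channel
$$M_{ij}=\lambda\mathbf 1_{i=j}+\frac{1-\lambda}{q}.$$
There is *non-reconstruction* if, for all $i,j$, the total variation distance between the laws of the level-$n$ spins given $\sigma_\rho=i$ and given $\sigma_\rho=j$ tends to $0$. Otherwise there is *reconstruction*. Write $\lambda^+$ and $\lambda^-$ for the positive and negative thresholds, and put
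$$\theta=d\lambda^2 .$$

We prove the three theorems of Sly [10]. The first is the main one. Each covers both signs of $\lambda$.

**Theorem 1.** *Let $q=3$. There is $d_0$ such that, for $d\ge d_0$, there is reconstruction if and only if $\theta>1$. Thus $\lambda^\pm=\pm d^{-1/2}$, with non-reconstruction at both thresholds.*

**Theorem 2.** *Let $q\ge5$. There is $\delta_q>0$ such that, for every $d\ge2$, there is reconstruction whenever $\theta\ge1-\delta_q$. Thus the Kesten–Stigum bound is never sharp.*

**Theorem 3.** *Let $q\ge5$. There is $\theta_q\in(0,1)$ such that, for each $\delta>0$ and all large $d$, there is reconstruction if $\theta\ge\theta_q+\delta$ and non-reconstruction if $\theta\le\theta_q-\delta$. Thus $d^{1/2}\lambda^\pm\to\pm\theta_q^{1/2}$.*

### Previous work

Reconstruction for $\theta>1$ goes back to Kesten and Stigum [5], and this bound is sharp for $q=2$ [1, 3]. Mézard and Montanari [6] predicted the picture for larger $q$.

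Sly's proof of Theorem 1 has a local and a global part. The local part expands the $d$-fold recursion near the uniform posterior, using two concentration estimates and a further recursion for a ratio of moments. The global part uses a central limit theorem to reduce to an inequality for a Gaussian integral. That inequality is verified by computer, with a four-million-term Riemann sum at each of 568 parameter values. Mossel, Sly and Sohn [7] extended this strategy to $q=4$ and to Galton–Watson trees of large mean degree.

The strongest known three-state result is a 2026 preprint of OpenAI [8], which proves Theorem 1 for every $d\ge2$. For $\lambda>0$ it uses entropy identities, a radial inequality and moment estimates. For $\lambda<0$ it is computer-assisted, with polynomial, interval and finite-experiment certificates.

### What is new

The contribution is the proof. Theorem 1 follows from one product inequality, Proposition 6, which holds for both signs of $\lambda$ and however much information the leaves carry. Its proof needs no local/global split, concentration estimate, central limit theorem or computer. To my knowledge it is the first proof of Theorem 1, for both signs, without machine computation. Like Sly's, it requires large $d$, so it does not recover the small degrees of [8].

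For Theorem 2, a fourth-moment bound replaces Sly's concentration estimates and ratio recursion. The resulting gap $\delta_q$ is uniform in $d$. This uniformity removes the need to expand the Gaussian integral in Theorem 3.

Several ingredients have precedents.

- Merging subtrees one at a time is used in [2].
- Gu and Polyanskiy [4] note that $\chi^2$-information is not subadditive for $q\ge3$, and prove an approximate version for weak channels.
- The complex coordinate $z$ and the invariants $|z|^2$ and $\operatorname{Re}z^3$ are used in [8].
- Deriving subadditivity from a preserved linear constraint on the posterior law is the scheme of [9], for the four-state ferromagnet. The inequalities there are certified by computer.
- The coefficient $q-4$ in Section 4 and the Gaussian limit in Section 5 are Sly's.

No result of these papers is assumed below.

## 2. Messages

Operations on vectors in $\mathbb R^q$ are coordinatewise. Write $\langle f\rangle=\frac1q\sum_i f_i$ and $\|f\|^2=\langle f^2\rangle$.

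Let $A$ be a finite-valued observation of a uniform spin $\sigma$. Its *message* is the random vector $u$ with $u_i=q\,\mathbb P(\sigma=i\mid A)-1$. By Bayes' rule,
$$\mathbb P(A=\cdot\mid\sigma=i)=(1+u_i)\,\mathbb P(A=\cdot).\tag{1}$$
We have $\langle u\rangle=0$, $\mathbb Eu=0$ and $\|u\|^2\le q-1$. Put $m_k(u)=\mathbb E\|u\|^k$. A message is *symmetric* if its law is invariant under permutations of the coordinates. The following two operations preserve symmetry.

**Crossing an edge.** An observation of a child's subtree, with message $u$ about the child, has message $\lambda u$ about the parent. Indeed, $\sum_jM_{ij}(1+u_j)=1+\lambda u_i$.

**Merging.** Let $A,B$ be conditionally independent given $\sigma$, with messages $u,v$. Write $u\star v$ for the message of $(A,B)$. By (1), the law of $(A,B)$ has density $1+s$, where $s=\langle uv\rangle$, with respect to the product of its marginals. Hence
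$$\mathbb Ef(u\star v)=\mathbb E\left[(1+s)\,f\!\left(\frac{(1+u)(1+v)}{1+s}-1\right)\right].\tag{2}$$
**On the right side of (2), and in all computations with it, $u$ and $v$ are independent.** The integrand is $0$ when $s=-1$.

Let $\mathcal Tu$ be the merge of $d$ copies of $\lambda u$. The observation $A=\sigma$ has a symmetric message $u^{(0)}$ with $\|u^{(0)}\|^2=q-1$. The level-$n$ spins then have the symmetric message $u^{(n)}=\mathcal T^nu^{(0)}$ about the root. Put
$$x_n=m_2(u^{(n)}).$$
By (1), the total variation distances in Section 1 equal $\frac12\mathbb E|u^{(n)}_i-u^{(n)}_j|$. Messages are bounded and have zero coordinate sum, so *non-reconstruction is equivalent to $x_n\to0$.*

**Reconstruction for $\theta>1$.** We recall the standard argument. Choose $\phi\in\mathbb R^q$ with $\langle\phi\rangle=0$ and $\|\phi\|=1$, and let $S$ be the sum of $\phi$ over the level-$n$ spins. Since $M\phi=\lambda\phi$, the values of $\phi$ at two vertices at distance $k$ have correlation $\lambda^k$. Therefore
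$$\mathbb E\big[S\langle\phi u^{(n)}\rangle\big]=\mathbb E[S\phi(\sigma_\rho)]=(d\lambda)^n,\qquad \mathbb ES^2\le d^n\sum_{k=0}^n\theta^k .$$
Cauchy–Schwarz gives $x_n\ge1-1/\theta>0$.

From now on we assume $\theta\le1$.

## 3. Three states: proof of Theorem 1

Identify the spins with the cube roots of unity $\zeta$. Encode a message $u$ by the posterior mean $z=\mathbb E[\sigma\mid A]$, which lies in the closed triangle $\Delta$ spanned by the three spins. Then $u_\zeta=z\bar\zeta+\bar z\zeta$, so $\|u\|^2=2|z|^2$. If the message is symmetric, the law of $z$ is invariant under rotation by $2\pi/3$, and so
$$\mathbb Ez=\mathbb Ez^2=0.$$

Let $w$ encode a second message $v$. Then $s=z\bar w+\bar zw$, and the average of $\zeta(1+u_\zeta)(1+v_\zeta)$ over $\zeta$ is $z+w+\bar z\bar w$. Thus (2) becomes
$$\mathbb Ef(z\star w)=\mathbb E\left[(1+s)\,f\!\left(z+\frac D{1+s}\right)\right],\qquad D=(1-|z|^2)\,w+(\bar z-z^2)\,\bar w .\tag{3}$$

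Define three polynomials on $\Delta$:
$$r=|z|^2,\qquad c=\operatorname{Re}z^3,\qquad Q=(1-r)^2+|\bar z-z^2|^2=1-r-2c+2r^2 .$$
For a real-valued polynomial $f$ in $z,\bar z$, put
$$Lf=Q\,f_{z\bar z}+2(1-r)\operatorname{Re}\big((\bar z-z^2)f_{zz}\big),$$
where subscripts denote partial derivatives in $z$ and $\bar z$. This operator describes the effect of merging with one weak message.

**Lemma 4.** *Let $z,w$ be symmetric messages with $|w|\le\eta\le\frac14$, and let $\tau=\mathbb E|w|^2$. Then*
$$\mathbb Ef(z\star w)=\mathbb Ef(z)+\tau\,\mathbb ELf(z)+O(\eta\tau),\tag{4}$$
$$\mathbb E|z\star w|^2=\mathbb E|z|^2+\tau\,\mathbb EQ(z)+O\big(\eta\tau\,\mathbb E|z|^2\big).\tag{5}$$
*The implied constant in (4) depends only on $f$, and the one in (5) is absolute.*

*Proof.* We have $|s|\le2|z||w|\le\frac12$ and $D=w+O(|z||w|)$. Averaging over $w$ alone, and using $\mathbb Ew=\mathbb Ew^2=0$, gives
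$$\mathbb E_ws=\mathbb E_wD=0,\qquad \mathbb E_w|D|^2=\tau Q,\qquad \mathbb E_wD^2=2\tau(1-r)(\bar z-z^2).$$
By Taylor's formula, the integrand in (3) is
$$(1+s)f+2\operatorname{Re}(f_zD)+f_{z\bar z}|D|^2+\operatorname{Re}(f_{zz}D^2)+O(|w|^3),$$
with $f$ and its derivatives evaluated at $z$. Taking expectations proves (4).

For $f=r$, the integrand is exactly $(1+s)r+2\operatorname{Re}(\bar zD)+|D|^2/(1+s)$, and
$$\frac{|D|^2}{1+s}=|D|^2-s|D|^2+\frac{s^2|D|^2}{1+s}=|D|^2-s|w|^2+O(|z|^2|w|^3).$$
The term $s|w|^2$ has mean zero because $\mathbb Ez=0$. This proves (5). ∎

We want each new message to add at most $\tau$ to $\mathbb E|z|^2$. There is no pointwise reason for this, since $Q(-\frac12)=\frac98$. The key is that $Q\le1-c$ and $Lc\ge0$ on $\Delta$. Up to the errors in Lemma 4, $\mathbb Ec$ therefore stays nonnegative as messages are merged, which forces $\mathbb EQ\le1$. A small perturbation of $c$ absorbs the errors.

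**Lemma 5.** *There are a real-valued polynomial $F$ with $F(0)=0$, and constants $\epsilon>0$ and $\kappa\in(0,\frac12]$, such that on $\Delta$*
$$LF+F\ge\epsilon\qquad\text{and}\qquad Q\le1-\kappa r-F.$$

*Proof.* Let $V=r+c-2r^2$, so that $Q=1-c-V$. Given $z\in\Delta$, let $\xi$ be a random cube root of unity with mean $z$. Since $\xi^2=\bar\xi$, the real variable $\bar z\xi+z\bar\xi$ has mean $2r$ and second moment $2r+2c$. Its variance is $2V$, so $V\ge0$.

Since $c_{z\bar z}=0$, $c_{zz}=3z$ and $c\le r\le1$, we have
$$Lc=6(1-r)(r-c)\ge0 .$$
Moreover $Lc+c>0$ on $\Delta\setminus\{0\}$. This is clear where $c>0$. Where $c\le0$, the inequality $V\ge0$ gives $r\le\frac12$, so $Lc+c\ge3(r-c)+c\ge3r$.

Put $h=2V-r$ and $F=c+\kappa h$. Since $h=|z|^2+O(|z|^3)$, the function $Lh+h$ equals $1$ at the origin. It is therefore positive on an open neighbourhood $U$ of the origin, and $LF+F>0$ on $\Delta\cap U$ for every $\kappa>0$. On the compact set $\Delta\setminus U$, the function $Lc+c$ has a positive minimum. So for small $\kappa\in(0,\frac12]$ we have $LF+F>0$ on all of $\Delta$. Let $\epsilon$ be its minimum.

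Finally, $1-\kappa r-F=1-c-2\kappa V\ge1-c-V=Q$. ∎

**Proposition 6.** *There are absolute constants $\eta,\beta\in(0,\frac14]$ such that any symmetric messages $w_1,\dots,w_d$ with $|w_k|\le\eta$ satisfy*
$$1-\beta\,\mathbb E|w_1\star\dots\star w_d|^2\ \ge\ \prod_{k=1}^d\big(1-\beta\,\mathbb E|w_k|^2\big).$$

*Proof.* Let $C$ bound the implied constants in (5) and in (4) for $f=F$. Put $\beta=\kappa/2$, and choose $\eta\in(0,\frac14]$ with $C\eta\le\min(\epsilon,\beta)$. Set
$$z_0=0,\qquad z_k=z_{k-1}\star w_k,\qquad a_k=\mathbb E|z_k|^2,\qquad \tau_k=\mathbb E|w_k|^2 .$$

By (4) and $LF\ge\epsilon-F$,
$$\mathbb EF(z_k)\ge(1-\tau_k)\,\mathbb EF(z_{k-1})+\tau_k(\epsilon-C\eta).$$
Since $F(z_0)=0$, induction gives $\mathbb EF(z_k)\ge0$ for all $k$. Lemma 5 then gives $\mathbb EQ(z_k)\le1-2\beta a_k$. By (5),
$$a_k\le a_{k-1}+\tau_k-\beta\tau_ka_{k-1}.$$
This says that $1-\beta a_k\ge(1-\beta a_{k-1})(1-\beta\tau_k)$, and the proposition follows. ∎

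**Proof of Theorem 1.** Let $d\ge d_0:=\eta^{-2}$ and $\theta\le1$. Then $|\lambda|\le\eta$, so a message that has crossed an edge has modulus at most $\eta$. Let $y_n=x_n/2$ be the value of $\mathbb E|z|^2$ for the level-$n$ message. Proposition 6 and Bernoulli's inequality give
$$1-\beta y_{n+1}\ \ge\ (1-\beta\lambda^2y_n)^d\ \ge\ \Big(1-\frac{\beta y_n}d\Big)^d\ \ge\ \Big(1-\frac{\beta y_n}2\Big)^2 .\tag{6}$$
Thus $0\le y_{n+1}\le y_n-\frac\beta4y_n^2$, and so $y_n\to0$. Reconstruction for $\theta>1$ was shown in Section 2. ∎

*Remark.* The same proof gives non-reconstruction on an observed Galton–Watson tree with any offspring law of mean $d\ge d_0$, when $d\lambda^2\le1$. Average $y_n$ over the tree, and let $\nu$ be the offspring count. Proposition 6 gives $1-\beta y_{n+1}\ge\mathbb E(1-\beta\lambda^2y_n)^\nu$, and Jensen's inequality gives (6). So for $q=3$ the tail and tightness assumptions of [7] are not needed.

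## 4. Five or more states: proof of Theorem 2

We return to vector messages. From here on, $C$ and all implied constants depend only on $q$.

**Lemma 7.** *Let $u,v$ be symmetric messages. Put $a=m_2(u)$, $b=m_2(v)$ and $R=a\,m_3(v)+b\,m_3(u)$. Then*
$$m_2(u\star v)=a+b+\frac{q-4}{q-1}\,ab+O(R),\tag{7}$$
$$m_4(u\star v)=m_4(u)+m_4(v)+O(ab).\tag{8}$$

*Proof.* Let $y$ be the argument of $f$ in (2), with $y=0$ if $s=-1$. Then $y$ is bounded, $|s|\le\|u\|\|v\|$, and
$$N:=(1+s)y=u+v+uv-s$$
has norm $O(\|u\|+\|v\|)$.

For (7), use the identity
$$(1+s)\|y\|^2=(1-s)\|N\|^2+s^2\|N\|\|y\| .$$
The last term has mean $O(R)$. With $W=\langle(1+u)^2(1+v)^2\rangle$ we have $\|N\|^2=W-(1+s)^2$, so
$$(1-s)\|N\|^2=W-sW-1-s+s^2+s^3.\tag{9}$$
Here $\mathbb EW=(1+a)(1+b)$, $\mathbb Es=0$, and $|\mathbb Es^3|\le m_3(u)m_3(v)=O(R)$.

For any function $\psi:\mathbb R\to\mathbb R$, symmetry and $\sum_ju_j=0$ show that $\mathbb E[\psi(u_i)u_j]$ equals $\mathbb E\langle u\psi(u)\rangle$ if $i=j$, and $-\frac1{q-1}$ times this otherwise. The same holds for $v$. Hence
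$$\mathbb E\big[s\,\langle\psi(u)\psi(v)\rangle\big]=\frac{\mathbb E\langle u\psi(u)\rangle\;\mathbb E\langle v\psi(v)\rangle}{q-1}.$$
Taking $\psi(t)=t$ and $\psi(t)=(1+t)^2$ gives
$$\mathbb Es^2=\frac{ab}{q-1},\qquad \mathbb E[sW]=\frac{4ab}{q-1}+O(R).$$
Substituting in (9) proves (7).

For (8), note that $(1-3s)(1+s)^3=1+O(s^2)$. Since $y$ and $s$ are bounded,
$$(1+s)\|y\|^4=(1-3s)\|N\|^4+O(s^2).$$
The polynomial $(1-3s)\|N\|^4$ is $\|u\|^4+\|v\|^4$ plus monomials involving both $u$ and $v$. Those of degree one in $u$ or in $v$ have mean zero. The others, like $s^2$, are $O(\|u\|^2\|v\|^2)$. ∎

**Merging $d$ children.** Let $u$ be symmetric, with $x=m_2(u)$. Let $U_k$ be the merge of $k\le d$ copies of $\lambda u$, so that $U_d=\mathcal Tu$. Put $a_k=m_2(U_k)$ and $b=\lambda^2x$. Note that $kb\le\theta x\le q-1$.

Since $m_3=O(m_2)$, equation (7) gives $a_{k+1}=a_k+b+O(a_kb)$. Thus $a_k\le kb(1+Cb)^k=O(kb)$. Substituting this back gives
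$$a_k=kb+O(k^2b^2),\qquad\text{and in particular}\qquad m_2(\mathcal Tu)=\theta x+O(\theta^2x^2).\tag{10}$$
Summing (8) and using $d\lambda^4\le1/d\le\frac12$, we obtain a constant $K=K(q)\ge1$ such that
$$m_4(U_k)\le\tfrac12m_4(u)+\tfrac12Kx^2 .\tag{11}$$

**Discarding information.** Call a message *available at level $n$* if it has the law of the message, about the root, of a randomized function of the level-$n$ spins. If $u$ is available at level $n$, then:

- $m_2(u)\le x_n$, by conditional Jensen.
- $\mathcal Tu$ is available at level $n+1$. Apply the function independently in each child's subtree.
- $tu$ is available at level $n$ for each $t\in[0,1]$. With probability $1-t$, replace the observation by an independent sample from its marginal law, and use (1).

**Proof of Theorem 2.** Let $\epsilon>0$ be small in terms of $q$, and suppose $1-\epsilon/32\le\theta\le1$. Call a symmetric message $u$ *good* if
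$$m_2(u)=\epsilon\qquad\text{and}\qquad m_4(u)\le K\epsilon^2 .$$
We show that a good message is available at every level. At level $0$ a suitable multiple of $u^{(0)}$ is good, because its norm is constant.

Suppose $u$ is good. By (11), $m_4(U_k)\le K\epsilon^2$ for all $k\le d$. Since $m_3\le m_4^{3/4}$, we get $m_3(U_k)=O(\epsilon^{3/2})$ and $m_3(\lambda u)=O(b\,\epsilon^{1/2})$. So (7) and (10) give
$$a_{k+1}=a_k+b+\frac{q-4}{q-1}\,kb^2+O(b\,\epsilon^{3/2}).$$
Sum over $0\le k<d$. Using $db=\theta\epsilon$, $q\ge5$ and $d\ge2$, we find
$$m_2(\mathcal Tu)=\theta\epsilon+\frac{q-4}{q-1}\cdot\frac{d-1}{2d}\,\theta^2\epsilon^2+O(\epsilon^{5/2})\ \ge\ \epsilon-\frac{\epsilon^2}{32}+\frac{\epsilon^2}{16}-C\epsilon^{5/2}\ \ge\ \epsilon .$$
Hence $t\,\mathcal Tu$ is good for some $t\in(0,1]$, which completes the induction.

It follows that $x_n\ge\epsilon$ for all $n$. Take $\delta_q=\epsilon/32$. ∎

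## 5. Large degree: proof of Theorem 3

Let $G$ be a centred Gaussian vector in $\mathbb R^q$ with $\mathbb EG_i^2=1$ and $\mathbb EG_iG_j=-\frac1{q-1}$ for $i\ne j$. For a positive vector $P$, put $H(P)=\langle P^2\rangle/\langle P\rangle$, and note that $H(P)\le\sum_iP_i$. Define
$$g(t)=\mathbb E\,H\big(e^{\sqrt t\,G-t/2}\big)-1 .$$
Then $g(0)=0$ and $g\le q-1$. By dominated convergence, $g$ is continuous.

**Lemma 8.** *There are numbers $e_d\to0$ such that $|m_2(\mathcal Tu)-g(\theta m_2(u))|\le e_d$ for every symmetric message $u$ and every $\lambda$ with $\theta\le1$.*

*Proof.* By compactness and the continuity of $g$, it suffices to show that $m_2(\mathcal Tu)\to g(t)$ along any sequence of triples $(d,\lambda,u)$ with $d\to\infty$ and $\theta m_2(u)\to t$.

Let $v^{(1)},\dots,v^{(d)}$ be independent copies of $\lambda u$, and let $P=\prod_j(1+v^{(j)})$. As in (2), the merged message is $P/\langle P\rangle-1$ under the density $\langle P\rangle$. So $m_2(\mathcal Tu)=\mathbb EH(P)-1$. Since $v^{(j)}=O(d^{-1/2})$,
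$$\log P=\sum_jv^{(j)}-\frac12\sum_j\big(v^{(j)}\big)^2+O(d^{-1/2}).$$
By symmetry, the first sum has covariance $\theta m_2(u)\operatorname{Cov}(G)$. It converges in law to $\sqrt t\,G$ by Lindeberg's central limit theorem. Each coordinate of the second sum has mean $\theta m_2(u)$ and variance $O(1/d)$. Thus $P$ converges in law to $e^{\sqrt tG-t/2}$.

Finally, $\mathbb EP_i^2=(1+\lambda^2m_2(u))^d\le e^{q}$. So $H(P)$ is bounded in $L^2$, and its mean converges to $1+g(t)$. ∎

**Proof of Theorem 3.** Let $\theta_q$ be the largest number in $[0,1]$ such that $\theta_q\,g(t)\le t$ for all $t\in[0,q-1]$. Fix $\delta>0$.

*Suppose $\theta\le\theta_q-\delta$.* Then $\theta\le1-\delta$ and $g(\theta x_n)\le\theta x_n/\theta_q\le(1-\delta)x_n$. Lemma 8 and (10) give
$$x_{n+1}\le(1-\delta)x_n+\min(e_d,\,Cx_n^2)\le\big(1-\delta+\sqrt{Ce_d}\,\big)x_n .$$
So $x_n\to0$ once $Ce_d<\delta^2$.

*Suppose $\theta_q+\delta\le\theta\le1$.* By the definition of $\theta_q$, there is $t\in(0,q-1]$, depending only on $q$ and $\delta$, with $g(t)>t/(\theta_q+\delta)$. Take $d$ so large that $g(t)-e_d\ge t/(\theta_q+\delta)$.

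Since $t/\theta<g(t)\le q-1$, a symmetric message with $m_2=t/\theta$ is available at level $0$. If such a message $u$ is available at level $n$, Lemma 8 gives $m_2(\mathcal Tu)\ge t/\theta$. Scaling $\mathcal Tu$ down gives such a message at level $n+1$. Hence $x_n\ge t/\theta$ for all $n$, and there is reconstruction.

It remains to show that $0<\theta_q<1$. The first case and Theorem 2 force $\theta_q\le1-\delta_q$. By (10), $x_{n+1}\le C\theta x_n$, so there is non-reconstruction for every $d$ when $\theta<1/C$. The second case then forces $\theta_q>0$. ∎
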